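\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cmd}{\operatorname{cmd}}
\newcommand{\discsym}{\operatorname{disc-sym}}
\newcommand{\strank}{\operatorname{stable-rank}}
\def\ge{\geqslant}
\def\le{\leqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
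\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\title{Free actions of $(\QQ/\ZZ)^n$ on closed $n$-dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 13$ we construct a free smooth action of $(\QQ/\ZZ)^n$ on a closed
$n$-dimensional manifold that is not homotopy equivalent to a torus. In particular,
tori are not characterized by their stable rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The size of the finite abelian groups acting on a given manifold is measured by the
following two invariants.

\begin{definition}[{\cite[\S1]{Mundet}, \cite[\S4]{Survey}}]
Let $M$ be a closed connected manifold. Its \emph{discrete degree of symmetry}
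$\discsym(M)$ is the largest $m$ such that $(\ZZ/r)^m$ acts faithfully on~$M$ for
arbitrarily large integers~$r$. Its \emph{stable rank} $\strank(M)$ is the largest
$m$ such that $(\ZZ/p)^m$ acts faithfully on~$M$ for arbitrarily large primes~$p$.
\end{definition}

If $n=\dim(M)$, then $\strank(M)\le\discsym(M)\le 3n/2$, see
\cite[Theorem~1.2]{Mundet}. For the torus $T^n$ both invariants equal~$n$, and $T^n$ is
the only connected $n$-dimensional manifold with a faithful action of the Lie
group~$T^n$. I.\,Mundet i Riera asked whether finite groups already single out the
torus, that is, whether $\discsym(M)=n$ implies $M\cong T^n$
(see \cite[Question~1.1]{Mundet}). At the end of \cite[\S4]{Survey} he raised the same
question under the more restrictive assumption $\strank(M)=n$.

The answer is positive for $n\le 3$ (see \cite[Theorem~4.5]{Survey}), and for large
classes of aspherical manifolds (see~\cite{Daura}). Its analogs are true for
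holomorphic actions on compact K\"ahler manifolds (see \cite[Theorem~1.9]{Mundet})
and for birational actions (see~\cite{Golota}). The earlier result closest to ours is
the following.

\begin{theorem}[{\cite[Theorem~1.3, Corollary~1.6]{Mundet}}]
\label{theorem:Mundet}
Let $M$ be a closed connected oriented $n$-dimensional manifold with a map of non-zero
degree to~$T^n$. Then $\discsym(M)\le n$. If equality holds, then
$H^*(M,\ZZ)\cong H^*(T^n,\ZZ)$. If in addition $\pi_1(M)$ is virtually solvable, then
$M$ is homeomorphic to~$T^n$.
\end{theorem}

We show that in general the torus is not recognized even by a free smooth action of
its entire torsion subgroup.

\begin{theorem}
\label{theorem:main}
There is a finitely presented group $\Gamma$, containing every finite group, with the
following property. For every $n\ge 13$ there exists a closed connected oriented smooth
$n$-dimensional manifold $M$ such that
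\begin{enumerate}
\item[(i)] the group $(\QQ/\ZZ)^n$ acts freely on $M$ by diffeomorphisms;
\item[(ii)] $\pi_1(M)\cong\Gamma\times\ZZ^n$, and $M$ has a map of degree one to~$T^n$.
\end{enumerate}
\end{theorem}

Thus every finite subgroup of $T^n$ acts freely on~$M$. Together with the inequality of
Theorem~\ref{theorem:Mundet}, this answers both questions in the negative.

\begin{corollary}
For every $n\ge 13$ there is a closed connected smooth $n$-dimensional manifold $M$
with $\strank(M)=\discsym(M)=n$ that is not homotopy equivalent to~$T^n$.
\end{corollary}

The paper is organized in the following way. Section~\ref{section:prelim} contains
general facts about modules. In Section~\ref{section:machine} we describe a dynamical
system modelled on the Tower of Hanoi. In Section~\ref{section:divisible} we use it to
build a finite complex over a group ring which, after inverting one prime, is a sum of
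$\rho$ isomorphic complexes for every~$\rho$. In Section~\ref{section:group} we
construct the group~$\Gamma$ and obtain such a divisible object with no prime inverted.
Sections~\ref{section:skeleta} and~\ref{section:towers} use its summands in place of
ordinary cells: ordinary cells multiply in a covering, whereas these summands add up to
the same object. In Section~\ref{section:realization} we pass from modules to spaces
and manifolds. Theorem~\ref{theorem:main} is deduced in Section~\ref{section:proof}.

Several of our tools have precedents. The encoding of machines by elements of group
rings of lamplighter type, with Higman's theorem providing a finite presentation,
follows Grabowski~\cite{Grabowski} (cf.~\cite{GZ}). Machines that are forced into a
recursive pattern from every starting configuration go back to Hooper~\cite{Hooper}
(cf.~\cite{COT}). The estimates of Section~\ref{section:skeleta} are in the spirit
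of~\cite{Gaboriau} and~\cite{ABFG}. Lemma~\ref{lemma:gluing} is an arithmetic relative
of the dimension drop construction of~\cite{JS}. Complexes with covering symmetries
were turned into manifolds in~\cite{QS}.

Our argument does not reach the dimensions $4\le n\le 12$. It also says nothing about
the inequality $\discsym(M)\le\dim(M)$, which is the other half of
\cite[Question~1.1]{Mundet}.

\section{Preliminaries}
\label{section:prelim}

This section fixes the language and proves three general lemmas. We work with left
modules over a connective associative ring spectrum~$\bR$, see \cite[\S7.1--7.2]{Lurie}.
For an ordinary ring these are chain complexes up to quasi-isomorphism. The cofiber of
$N'\to N$ is denoted by $N/N'$. A module $N$ is \emph{$j$-connective} if $\pi_iN=0$ for
$i<j$. It has \emph{dimension at most $j$} if all its maps to $(j+1)$-connective modules
are null. The functor $\pi_0$ identifies the homotopy category of projective
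$\bR$-modules with the category of projective $\pi_0\bR$-modules, and we use the same
notation for both. By the Hurewicz theorem, the lowest homotopy group of a connective
module $N$ is the lowest homology group of $\pi_0\bR\otimes_\bR N$.

We call a module \emph{short} if it is the cofiber of a map of finitely generated
projective modules. For a square matrix $A$ over a ring, $[A]$ is the corresponding
complex of free modules in degrees $1$ and~$0$.

\begin{lemma}
\label{lemma:short}
The functor $\pi_0\bR\otimes_\bR-$ is bijective on equivalence classes of short modules.
\end{lemma}

\begin{proof}
Maps of projective modules lift to~$\bR$. A chain homotopy equivalence of two-term
complexes lifts to a homotopy commutative square, and hence to a map of cofibers. This
map is an equivalence by the Hurewicz theorem.
\end{proof}

An \emph{$m$-skeleton} of a connective module $N$, with \emph{cells} $P_0,\dots,P_m$,
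is a sequence
\[
0=N_{-1}\to N_0\to\dots\to N_m\to N
\]
such that $N_j/N_{j-1}\simeq P_j[j]$ with $P_j$ finitely generated projective, and
$N/N_m$ is $(m+1)$-connective. To extend a $(j-1)$-skeleton to a $j$-skeleton is the
same as to choose a surjection $P_j\to\pi_j(N/N_{j-1})$.

\begin{lemma}
\label{lemma:skeleta}
Let $N$ be a connective $\bR$-module.
\begin{enumerate}
\item[(i)] If $N_m$ and $N'_m$ are $m$-skeleta with cells $P_j$ and $P_j'$, then
$N_m\oplus Q'_m[m]\simeq N'_m\oplus Q_m[m]$ over~$N$. Here the added summands map to
$N$ by zero, and
\[
Q_m=P_m\oplus P'_{m-1}\oplus P_{m-2}\oplus\dots,\qquad
Q'_m=P'_m\oplus P_{m-1}\oplus P'_{m-2}\oplus\dots
\]
\item[(ii)] If $N_{m-1}$ is an $(m-1)$-skeleton and $N'_m$ is an $m$-skeleton, then
$\pi_m(N/N_{m-1})$ is a quotient of the sum of all cells of both skeleta.
\item[(iii)] If $\pi_0\bR\otimes_\bR N$ has an $m$-skeleton, then $N$ has one with the
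same cells.
\item[(iv)] If $N'\to N\to N''$ is a cofiber sequence, and $N'$, $N''$ have
$m$-skeleta with cells $P'_j$, $P''_j$, then $N$ has one with cells $P'_j\oplus P''_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, both skeleta in~(i) are extensions of the same $(m-1)$-skeleton
\[
K=N_{m-1}\oplus Q'_{m-1}[m-1]\simeq N'_{m-1}\oplus Q_{m-1}[m-1],
\]
given by surjections $f\colon Q_m\to\pi_m(N/K)$ and $f'\colon Q'_m\to\pi_m(N/K)$. As in
Schanuel's lemma, $(f,0)$ and $(0,f')$ differ by an automorphism of $Q_m\oplus Q'_m$.
This proves~(i). Computing $\pi_m(N/K)$ in two ways gives~(ii). Assertion~(iii) follows
by induction from the Hurewicz theorem. For~(iv), lift $N''[-1]\to N'$ to compatible
maps $N''_j[-1]\to N'_{j-1}$, and let $N_j$ be the cofiber of $N''_j[-1]\to N'_j$.
\end{proof}

Let $m_1,m_2,\dots$ be positive integers divisible by~$4$, and put
$\rho_k=m_1\cdots m_k$. A \emph{division} of a module $x$ is a sequence of modules
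$y_0=x,y_1,\dots$ with $y_{k-1}\simeq y_k^{\oplus m_k}$. A division gives a unital
homomorphism from
\[
\cQ=\Mat_{m_1}(\ZZ)\otimes\Mat_{m_2}(\ZZ)\otimes\cdots
\]
to $\pi_0\End(x)$. Conversely, such a homomorphism gives a division, since idempotents
split in the homotopy category of modules.

\begin{lemma}
\label{lemma:gluing}
Let $B$ be a ring. Let $\varphi_q\colon\cQ\to B[1/q]$, $q=2,3$, be unital homomorphisms
whose images commute in $B[1/6]$. Then there is a unital homomorphism $\cQ\to B$ that is
conjugate to $\varphi_q$ in $B[1/q]$ on every finite subproduct of~$\cQ$.
\end{lemma}

\begin{proof}
Put $m=m_1$. The two copies of the first factor give a homomorphism
$\Mat_{m^2}(\ZZ)\to B[1/6]$. The flip $\theta$ of $\ZZ^m\otimes\ZZ^m$ conjugates
$\varphi_3$ to $\varphi_2$ on this factor. Since $4$ divides~$m$, it has
determinant~$1$, and so it is a product of elementary matrices. Hence $\theta=\theta(1)$
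for some $\theta(T)\in\mathrm{SL}_{m^2}(\ZZ[T])$ with $\theta(0)=1$.

Recall \cite[Lemma~1]{Quillen}: if $B'$ is a ring, $f$ is an integer, and $\theta(T)$
is a unit of $B'[1/f][T]$ with $\theta(0)=1$, then $\theta(g_1T)\theta(g_2T)^{-1}$ comes
from a unit of $B'[T]$ whenever $g_1-g_2$ is divisible by a sufficiently high power
of~$f$. Choose an integer $g$ close to $0$ in $\ZZ_2$ and close to $1$ in~$\ZZ_3$. Then
\[
\theta=\big(\theta(1)\theta(g)^{-1}\big)\cdot\theta(g)=\beta_2^{-1}\beta_3,
\qquad \beta_q\in B[1/q]^\times .
\]
Replace $\varphi_q$ by $\beta_q\varphi_q\beta_q^{-1}$. On the first factor the two maps
now agree in $B[1/6]$, so they come from $B=B[1/2]\times_{B[1/6]}B[1/3]$. Thus
$B=\Mat_m(B_1)$, and $\varphi_q$ maps the remaining factors to $B_1[1/q]$. Their images
still commute, because $\theta$ commuted with both. Now repeat the argument for~$B_1$.
\end{proof}

For a finite group $H$ we write $e_H=|H|^{-1}\sum_{h\in H}h$. If $H$ is an elementary
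abelian $q$-group, its \emph{basic idempotents} are the elements
$e_{H'}-e_H\in\ZZ[1/q][H]$, where $H'\subset H$ has index~$q$. They are pairwise
orthogonal, and their sum is $1-e_H$. For an element $c$ of order~$q$ we put
$\nu_c=1+c+\dots+c^{q-1}$.

\section{A self-similar machine}
\label{section:machine}

Fix a prime~$q$. Here we construct a partial transformation whose long orbits split
into $s!$ isomorphic families for every~$s$. A translation of $\FF_q^I$ is called
\emph{finitary} if it changes finitely many coordinates.

\begin{proposition}
\label{proposition:machine}
There exist a countable set $I$, two computable affine automorphisms
$\gamma_0,\gamma_1$ of the compact group $\cC=\FF_q^I$, and a computable injective map
$u$ from a clopen subset of $\cC$ to~$\cC$, with the following properties. Locally $u$
is $\gamma_\epsilon$ followed by a finitary translation, where $\epsilon\in\{0,1\}$ is a
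locally constant function. Moreover:
\begin{enumerate}
\item[(i)] for all $L\ge1$ the set $\dom(u^L)$ is non-empty and is determined by at
most $CL$ coordinates, where $C$ is a constant;
\item[(ii)] for every $s\ge 2$ there is a family $\cF_s$ of $s!$ disjoint clopen sets,
each invariant under $u$ and~$u^{-1}$ and containing exactly $s+1$ members
of~$\cF_{s+1}$;
\item[(iii)] for every $s$, the union of $\cF_s$ contains $\dom(u^L)$ for large~$L$;
\item[(iv)] any two members of $\cF_s$ are related by a homeomorphism that is locally a
finitary translation, commutes with~$u$, and preserves~$\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $\ZZ/3$ as a subset of $\FF_q^2$. A \emph{disc} is an element
$(a,\kappa,b,\ell)\in\FF_q^2\times\FF_q^3$; we call $\ell$ its \emph{label}. A
\emph{stack} is a sequence of discs, numbered from the top by $0,1,\dots$. We write $eX$
for the stack $X$ with a disc $e$ put on top. Let $\cC$ be the set of all $(t;S,X,Y)$,
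where $t\in\FF_q^2$ and $S,X,Y$ are stacks. Put $\cmd(0,Y)=0$ and $\cmd(1,Y)=1$, and let
$\cmd(2,Y)$ be the entry $\kappa$ of the top disc of~$Y$. For a sequence
$g=(g_0,g_1,\dots)$ in~$\FF_q$, let $S+g$ be obtained from $S$ by adding $g_j$ to the
entry $\kappa$ of the $j$-th disc, for all~$j$.

Define a partial map $u_g$ by the two rules
\begin{align*}
\big(t;\,S,\,(a,\cmd(a,X),b,\ell)X,\,Y\big)&\mapsto
\big(t+1;\,((a+1,0,b,\ell)S)+g,\,Y,\,X\big),\\
\big(t;\,(a,b,b,\ell)S,\,X,\,Y\big)&\mapsto
\big(t+1;\,S+g,\,Y,\,(a,\cmd(a,X),b,\ell)X\big),
\end{align*}
where $t,a\in\ZZ/3$ and $b,\ell\in\{0,1\}$. The first rule (\emph{push}) is used only if
$\cmd(t,Y)=0$, and the second (\emph{pop}) only if $\cmd(t,Y)\ne0$. The image determines
$t$ and~$Y$, hence the rule, and hence the source. So $u_g$ is injective. Up to finitary
translations the two rules are given by the affine automorphisms
\[
\gamma_0(t;S,eX,Y)=(t;(eS)+g,Y,X),\qquad \gamma_1(t;eS,X,Y)=(t;S+g,Y,eX).
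\]

Put $g^+=(g_1,g_2,\dots)$ and $g'=2g+g^+$. Let $o_0,o_1,o_2,\dots$ be the initial terms
of $g,g',g'',\dots$. Since $o_i-g_i$ depends only on $g_0,\dots,g_{i-1}$, we can choose a
computable $g$ for which
\[
(o_i)=(1,\ \ 0,1,\ \ 0,0,1,\ \ 0,0,0,1,\ \dots).
\]
This sequence consists of blocks of lengths $1,2,3,\dots$

For $w=(a;S,X,Y)$ with $a\in\ZZ/3$, and for $\ell\in\{0,1\}$, put
\begin{align*}
j_0(w,\ell)&=\big(0;\,S-g-g^+,\,(a-1,\cmd(a-1,X),g_0,\ell)X,\,Y\big),\\
j_1(w,\ell)&=\big(1;\,(a,g_0,g_0,\ell)(S-g),\,Y,\,X\big),\\
j_2(w,\ell)&=\big(2;\,S,\,X,\,(a,\cmd(a,Y),g_0,\ell)Y\big).
\end{align*}
Substitution into the rules gives
\begin{equation}
\label{eq:selfsimilar}
u_gj_0=j_1,\qquad u_gj_1=j_2,\qquad u_gj_2(w,\ell)=j_0(u_{g'}w,\ell),
\end{equation}
where the two sides of the last equality are defined simultaneously. Furthermore, if
$u_gv$ lies in the image of~$j_0$, then the third stack of $v$ shows that $v$ lies in the
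image of~$j_2$.

Let $\cC_g(\varnothing)$ be the set where $t\in\ZZ/3$, and define inductively
\[
\cC_g(\ell_0,\dots,\ell_{k-1})=
\bigcup_{t\in\ZZ/3}j_t\big(\cC_{g'}(\ell_1,\dots,\ell_{k-1}),\ell_0\big).
\]
For fixed $k$ these $2^k$ sets are clopen, disjoint, and invariant under $u_g^{\pm1}$.
They decrease when the string of labels is extended. Any four consecutive steps of $u_g$
include a step with $t=0$ followed by one with $t=1$, and these two can be performed
only from the image of~$j_0$. So $\dom(u_g^4)\subset\cC_g(0)\cup\cC_g(1)$.
By~\eqref{eq:selfsimilar} and induction, the $2^k$ sets cover $\dom(u_g^L)$ for
$L=4\cdot3^{k-1}$.

A point of $\cC_g(\ell_0,\dots,\ell_{k-1})$ has $k$ distinguished discs
$e_0,\dots,e_{k-1}$, namely the ones inserted by the maps~$j_t$. The disc $e_i$ has
$b=o_i$ and label~$\ell_i$. Changing these labels is locally a finitary translation,
and it commutes with~$u_g$. By~\eqref{eq:selfsimilar}, once in every nine steps $e_0$ is
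popped with $a=2$, and then it lands on~$e_1$. The other discs are moved by $u_{g'}$,
between stacks that do not contain~$e_0$. By induction we obtain two facts. First, for
$i\le k-2$, the disc $e_i$ is popped with $a=2$ once in every $3^{i+2}$ steps, and then
it lands on~$e_{i+1}$. Second, a disc that is not distinguished never lands on a
distinguished one.

Let $u$ be the restriction of $u_g$ in which it is forbidden to pop a disc with $a=2$,
$b=0$, $\ell=1$ onto a disc with label~$0$. Let $k=1+2+\dots+(s-1)$, so that
$o_{k-1}=1$. Call $(\ell_0,\dots,\ell_{k-1})$ \emph{admissible} if it is non-decreasing
within each block. There are $2\cdot3\cdots s=s!$ admissible strings. Let $\cF_s$ consist
of the corresponding sets. Then (ii) is clear. If a string is not admissible, then
$u^{3^k}$ is nowhere defined on its set by the first fact; this gives~(iii). If it is
admissible, then by the two facts no forbidden move involves a distinguished disc; this
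gives~(iv).

Finally, \eqref{eq:selfsimilar} produces arbitrarily long orbits in which all labels
are~$0$, and $L$ steps inspect only $t$ and the top $L+1$ discs of each stack. This
proves~(i).
\end{proof}

\section{Divisible complexes}
\label{section:divisible}

In this section the machine is converted into a matrix over a group ring. We keep the
prime~$q$ and put $\Lambda=\ZZ[1/q]$.

\begin{proposition}
\label{proposition:divisible}
There exist a countable group $\Delta_q$ with solvable word problem, a square matrix
$A_q$ over $\ZZ[\Delta_q]$, and short complexes $y(\rho)$, $\rho\ge1$, over
$\Lambda[\Delta_q]$, such that:
\begin{enumerate}
\item[(i)] $[A_q]$ has a direct summand $[\nu_c]$, where $c\in\Delta_q$ has order~$q$;
\item[(ii)] $y(1)\simeq[A_q]\otimes\Lambda$, and $y(\rho)\simeq y(m\rho)^{\oplus m}$
for all $m$ and~$\rho$;
\item[(iii)] $y(\rho)$ has a direct summand $(\Lambda[\Delta_q]\varepsilon)^{\oplus t}$
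in degree~$0$, where $\varepsilon$ is a basic idempotent of an elementary abelian
$q$-subgroup~$H$, and $t/|H|\ge 1/(q\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the numerical data.} We denote Haar probability measures by~$\mu$. Put
$\mu_L=\mu(\dom(u^L))$. This is a non-zero element of $\Lambda$ with numerator at
most~$q^{CL}$. Choose an alphabet $\Sigma=\FF_q^N$ with $|\Sigma|>q^{3C}$, and an integer
$b\ge1$ with $b+1\in\mu_2\Lambda$. We claim that there is a computable sequence of
integers $0\le n_L\le(|\Sigma|-1)^{L-1}$ such that
\begin{equation}
\label{eq:tuning}
\delta_L=b+1-\sum_{i=1}^Ln_i\,\mu_i\,|\Sigma|^{-i-1}\in\mu_{L+1}\Lambda
\quad\text{for all } L\ge1 .
\end{equation}
Take $n_1=0$. For $L\ge2$ we have $\delta_{L-1}\in\mu_L\Lambda$, so it is enough to
choose $n_L$ in a suitable residue class modulo the numerator of~$\mu_{L+1}$. This is
possible since $q^{C(L+1)}\le(|\Sigma|-1)^{L-1}$.

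Let $F$ be the free group on $\Sigma\setminus\{0\}$. Let $f\colon F\to\{0,1\}$ be equal
to $1$ exactly on the lexicographically first $n_L$ positive words of length $L-1$, for
all~$L$.

\smallskip
\emph{Step 2: the group.} Let $\cX=\cC\times\Sigma^\ZZ\times\FF_q^F$, with points
$(\omega,\theta,\xi)$. The free group on $\gamma_0,\gamma_1$ acts on the first factor.
The group $\ZZ$ acts on the second by the shift $(\sigma\theta)_i=\theta_{i+1}$. The free
group on the letters $a\ne0$ and one more generator $\tau$ acts on the third by
$(a\xi)(w)=\xi(aw)$ and $\tau\xi=\xi+f$. Let $\mathcal G$ be the semidirect product of
the group of finitary translations of $\cX$ with the direct product of these three
groups. Let $\mathcal A$ be the group of continuous affine functions $\cX\to\FF_q$. Put
$\Delta_q=\mathcal A\rtimes\mathcal G$. All the actions are computable, so $\Delta_q$
has solvable word problem.

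Let $c\in\mathcal A$ be the constant function~$1$. It is central of order~$q$. Let
$\zeta$ be a primitive $q$-th root of unity. By Fourier transform, the map
$\phi\mapsto\zeta^\phi$ identifies $\Lambda[\mathcal A](1-e_{\langle c\rangle})$ with the
ring $C(\cX,\Lambda[\zeta])$ of locally constant functions. Thus the direct factor
$\cR=\Lambda[\Delta_q](1-e_{\langle c\rangle})$ of $\Lambda[\Delta_q]$ is the crossed
product $C(\cX,\Lambda[\zeta])\rtimes\mathcal G$.

Finitary translations permute transitively the cylinders defined by a given finite set
of coordinates. Hence, for a clopen set~$Z$, the projective module $\cR1_Z$ depends only
on~$\mu(Z)$. Taking sums, we obtain modules $\cR(\alpha)$ for $0\le\alpha\in\Lambda$,
additive in~$\alpha$. Put
\[
O(\alpha)=\cR(\alpha)\oplus\cR(\alpha)[1].
\]
Note that $[\nu_c]\otimes\Lambda\simeq O(1)$. Note also that the indicator of a cylinder
on $j$ coordinates is a basic idempotent of a subgroup of order $q^{j+1}$
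in~$\mathcal A$.

\smallskip
\emph{Step 3: the matrix.} Consider the partial map
\[
v(\omega,\theta,\xi)=(u\omega,\sigma\theta,\theta_0\xi),
\]
where the letter $0$ acts trivially on~$\xi$. Its domain has a finite clopen partition
on whose parts $Z_i$ it is given by elements $g_i\in\mathcal G$, with the generator
$\gamma_\epsilon$ specified by Proposition~\ref{proposition:machine}. We write
$v=\sum g_i1_{Z_i}$ and $v^*=\sum1_{Z_i}g_i^{-1}$ in~$\cR$. Since the partial map is
injective, for a function $\phi$ the element $(v^*)^L\phi v^L$ is the function
$\phi\circ v^L$, extended by zero.

Let $p$ be the indicator of $\{\theta_0=0\}$, let $\bar p=1-p$, and let
$\eta=\zeta^{\xi(1)}$. Put
\[
P=\begin{pmatrix}pv^*&0\end{pmatrix},\qquad
D=\begin{pmatrix}1-\bar pv^*&-\eta pv\\0&1-\bar pv\end{pmatrix},\qquad
Q=\begin{pmatrix}0\\p\end{pmatrix}.
\]
Writing $Z^\tau=\tau^{-1}Z\tau$, form the $5\times5$ matrix
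\[
A=\begin{pmatrix}0&-P&P^\tau\\Q&D&0\\Q^\tau&0&D^\tau\end{pmatrix}
\]
over~$\cR$. Extend it by the identity matrix on the complementary factor of
$\Lambda[\Delta_q]$, clear denominators by a power of~$q$, and take the block sum with
$b$ copies of~$\nu_c$. The result is~$A_q$. It satisfies~(i), and
$[A_q]\otimes\Lambda\simeq[A]\oplus O(b)$.

\smallskip
\emph{Step 4: the splitting.} Let $Z\subset\cC$ be clopen and invariant
under~$u^{\pm1}$; we identify it with its preimage in~$\cX$. Then $1_Z$ commutes with
the entries of $A$, and so it cuts out a direct summand $[A]_Z$ of~$[A]$.

Suppose that some power of $u$ is nowhere defined on~$Z$. Then $\bar pv$ and
$\bar pv^*$ are nilpotent in $1_Z\cR1_Z$, and $D$ is invertible there. For a positive
word $w$ of length $L-1$, put
\[
S_w=\{\omega\in\dom(u^L),\ \ \theta_0\theta_1\dots\theta_L=0w0\}\subset\cX .
\]
These sets are disjoint, and $\mu(S_w)=\mu_L|\Sigma|^{-L-1}$. The element
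$pv(1-\bar pv)^{-1}p$ applies $v$ from one zero of $\theta$ to the next, and
$pv^*(1-\bar pv^*)^{-1}p$ leads back. Therefore over $Z$ one has
\[
PD^{-1}Q=\sum_w1_{S_w}\zeta^{\xi(w)} .
\]
Eliminating $D$ and $D^\tau$, we get $[A]_Z\simeq[h]_Z$, where
\[
h=PD^{-1}Q-(PD^{-1}Q)^\tau=\sum_w1_{S_w}\zeta^{\xi(w)}\big(1-\zeta^{f(w)}\big).
\]
Since $1-\zeta$ is a unit of $\Lambda[\zeta]$, the function $h$ is invertible where it
is non-zero. Hence
\begin{equation}
\label{eq:finite-part}
[A]_Z\simeq O(\beta(Z)),\qquad \beta(Z)=\mu(Z)-\sum_{f(w)=1}\mu(Z\cap S_w).
\end{equation}

The homeomorphisms of Proposition~\ref{proposition:machine}(iv) define elements of
$\cR$ commuting with the entries of~$A$. Indeed, two elements of $\mathcal G$ that
differ by a finitary translation and agree at a point are equal. So for $Z\in\cF_s$ the
short complex $z_s=[A]_Z$ does not depend on~$Z$. Let $Z_s$ be the complement of the
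union of~$\cF_s$. By Proposition~\ref{proposition:machine}(ii),(iii)
and~\eqref{eq:finite-part},
\begin{equation}
\label{eq:splitting}
[A_q]\otimes\Lambda\simeq z_s^{\oplus s!}\oplus O(\alpha_s),\qquad
z_s\simeq z_{s+1}^{\oplus(s+1)}\oplus O\Big(\frac{\alpha_{s+1}-\alpha_s}{s!}\Big),
\end{equation}
where $\alpha_s=b+\beta(Z_s)\ge1$.

The same homeomorphisms show that $1-\mu(Z_s)$ and all the numbers
$\mu(S_w\setminus Z_s)$ lie in~$s!\Lambda$. Choose $L$ such that $\dom(u^{L+1})$ is
disjoint from~$Z_s$. Then $\alpha_s-\delta_L\in s!\Lambda$ and
$\mu_{L+1}\in s!\Lambda$. By~\eqref{eq:tuning} we conclude that
$\alpha_s\in s!\Lambda$. Thus for $s\ge\max(\rho,2)$ we can put
\[
y(\rho)=z_s^{\oplus s!/\rho}\oplus O(\alpha_s/\rho).
\]
By~\eqref{eq:splitting} this is independent of~$s$, and (ii) follows. The summand
$\cR(\alpha_s/\rho)$ gives~(iii).
\end{proof}

\section{The fundamental group}
\label{section:group}

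We now construct the group $\Gamma$, an acyclic space with this fundamental group, and
a divisible module over it.

Let $V$ be Thompson's group. It is simple, has solvable word problem, and contains
every countable locally finite group~\cite{Higman74}. It has a classifying space $BV$ of
finite type~\cite{Brown}, and it is acyclic~\cite{SW}. Put
$\Pi=\Delta_2\times\Delta_3\times V^4$.

\begin{lemma}
\label{lemma:W}
There is a finitely presented group $W\supset\Pi$ such that $H_1(W,\ZZ)=H_2(W,\ZZ)=0$,
the first factor $V$ normally generates~$W$, and every isomorphism between finite
subgroups of $\Pi$ is induced by a conjugation in~$W$.
\end{lemma}

\begin{proof}
Adjoin to $\Pi$ a stable letter for each such isomorphism. The resulting HNN extension
is recursively presented, since $\Pi$ has solvable word problem. So it embeds into a
finitely presented group~\cite{Higman61}, and then into a finitely presented acyclic
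group $W_1$, see~\cite{BDM}. By \cite[Lemma~3.6]{Miller}, the group $W_1$ embeds into a
finitely presented group $W_2$ normally generated by any prescribed non-trivial element
of~$W_1$; we take this element in~$V$. Then $W_2$ is perfect. Let $W$ be its universal
central extension. It is finitely presented, and the embedding of the acyclic group
$W_1$ lifts to it. The quotient of $W$ by the normal closure of $V$ is abelian and
perfect, hence trivial.
\end{proof}

Attach finitely many $1$-cells and $2$-cells to $(BV)^4$ to obtain a complex with
fundamental group~$W$. Its only reduced homology group is $H_2$. This group is free of
finite rank, and it consists of spherical classes since $H_2(W,\ZZ)=0$. Attaching
$3$-cells along a basis, we get an acyclic complex $D\supset(BV)^4$ of finite type with
$\pi_1(D)=W$. We may assume that $BV$ and $D$ have one vertex.

Write $V^{16}=\prod V_{ij}$, where $1\le i,j\le4$. Embed $(BV)^{16}$ into $D^4$ in two
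ways, by rows and by columns, and put
\[
E=D^4\cup_{(BV)^{16}}D^4,\qquad \Gamma=\pi_1(E)=W^4*_{V^{16}}W^4 .
\]
The space $E$ is acyclic and of finite type. The group $\Gamma$ is finitely presented
and contains every finite group. It is generated by eight copies of~$W$: four commuting
\emph{row groups} and four commuting \emph{column groups}. The $i$-th row group and the
$j$-th column group both contain~$V_{ij}$.

Call a finite subgroup of $W$ \emph{standard} if it is conjugate into~$\Pi$, and a
finite subgroup of $\Gamma$ \emph{standard} if it is conjugate into~$V_{11}$. By
Lemma~\ref{lemma:W}, isomorphic standard subgroups are conjugate, and a standard
subgroup of $W$ is conjugate into each factor~$V$. So a standard subgroup of a row or
column group is standard in~$\Gamma$. The same holds for a product of standard subgroups
of two different row groups, because it can be conjugated into
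$V_{i1}\times V_{i'1}$, which lies in the first column group. Rows and columns can be
interchanged here.

From now on $q\in\{2,3\}$, $\Lambda=\ZZ[1/q]$, and $R=\Lambda[\Gamma]$. Let
$\varepsilon$ be a basic idempotent of a standard elementary abelian subgroup $H$ of
order~$q^j$. The module $R\varepsilon$ depends only on~$j$, and we denote it by
$P(q^{-j})$. In a standard group $H\times\ZZ/q$, the element $\varepsilon$ is a sum of
$q$ basic idempotents. Thus, taking sums, we obtain projective $R$-modules $P(s)$ for
$0\le s\in\Lambda$, additive in~$s$. They satisfy $\Lambda\otimes_RP(s)=0$.

Let $\bR=\Sph[\Omega E]$ be the spherical group ring, so that $\pi_0\bR=\ZZ[\Gamma]$.
Recall the sequences $m_k$ and $\rho_k$ from Section~\ref{section:prelim}.

\begin{proposition}
\label{proposition:integral}
There is a perfect connective $\bR$-module $x$ of dimension at most~$2$ with a
division $(y_k)$ such that, for $q=2,3$, the module $y_k[1/q]$ has a direct summand
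$P(s)$ with $s\ge1/(27\rho_k)$.
\end{proposition}

\begin{proof}
Let $x_q$ be the short $\Sph[\Omega D]$-module defined by the matrix~$A_q$. Let $x$ be
induced from the external product $x_2\boxtimes x_3$ along the map $D\times D\to E$
given by the first two rows. By Proposition~\ref{proposition:divisible}(ii) and
Lemma~\ref{lemma:short}, the complexes $y(\rho_k)$ lift to a division of $x_q[1/q]$.
This gives homomorphisms $\cQ\to\pi_0\End(x)[1/q]$ for $q=2,3$. They commute after
inverting~$6$, as they act on different factors. By Lemma~\ref{lemma:gluing} the module
$x$ has a division in which $y_k[1/q]$ is induced from the external product of the lift
of $y(\rho_k)$ with $x_p[1/q]$. Here $\{p,q\}=\{2,3\}$.

The complex $[A_p]$ has a summand $[\nu_c]$ with $c$ of order~$p$. Include $c$ in a
standard subgroup $\FF_q^2\rtimes\langle c\rangle$ of $W$ in which $c$ moves some line
of~$\FF_q^2$. Let $\varepsilon'$ be the basic idempotent of this line. Then
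$\varepsilon'(1-c)\varepsilon'=\varepsilon'$ and $\nu_c(1-c)=0$. So right multiplication
by $(1-c)\varepsilon'$ maps the cokernel of $\nu_c$ onto $\Lambda[W]\varepsilon'$. By
Lemma~\ref{lemma:short}, this projective module is a summand of $x_p[1/q]$.

Let $\varepsilon$, $H$ and $t$ be as in Proposition~\ref{proposition:divisible}(iii).
The product $\varepsilon\varepsilon'$ is a non-empty sum of basic idempotents of the
standard subgroup $H\times\FF_q^2\subset\Gamma$. Hence $y_k[1/q]$ has a summand $P(s)$
with $s\ge t/(q^2|H|)\ge1/(q^3\rho_k)$.
\end{proof}

\section{Small skeleta}
\label{section:skeleta}

In this section we show that certain chain complexes can be built from small projective
modules. Let $I\subset R$ be the augmentation ideal. Let $L\subset\Gamma$ be a standard
elementary abelian subgroup of order~$q^{2j}$, $j\ge1$. The modules $Re_L$ and $Ie_L$
depend only on~$j$. The constants $N_1,N_2,\dots$ below are independent of~$j$.

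\begin{lemma}
\label{lemma:generation}
The module $Ie_L$ is a quotient of $P(N_1q^{-j})$.
\end{lemma}

\begin{proof}
We may take $L=L_1\times L_2$, where $L_i\subset V_{ii}$ has order~$q^j$. By
Lemma~\ref{lemma:W} and the simplicity of~$V$, the group $W$ is generated by finitely
many conjugates of an element of order $q$ in~$V$. Taking these in all eight copies
of~$W$, we get a finite generating set of~$\Gamma$. The elements $(g-1)e_L$, for $g$ in
this set, generate~$Ie_L$.

Given $g$, choose $i\in\{1,2\}$ different from the number of its row or column. Then
$\langle g\rangle\times L_i$ is standard, and
$\varepsilon=(1-e_{\langle g\rangle})e_{L_i}$ is one of its basic idempotents. Since
$\varepsilon(g-1)e_L=(g-1)e_L$, the module $R(g-1)e_L$ is a quotient of $P(q^{-j-1})$.
\end{proof}

Let $C(E)$ be the chain complex of the universal cover of $E$ with coefficients
in~$\Lambda$.

\begin{lemma}
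\label{lemma:C(E)}
The complex $C(E)$ has a $3$-skeleton whose cells are direct summands of
$(Re_L)^{\oplus N_2}$.
\end{lemma}

\begin{proof}
Take $L\subset V\subset W$ and consider the analogous cellular complex $C(D)$. The map
$C_1(D)\to C_0(D)(1-e_L)$ is surjective. Replacing $C_1(D)$ by its kernel and $C_0(D)$
by $\Lambda[W]e_L$, we get an equivalent complex. Its terms in positive degrees are
summands of fixed free modules of finite rank. In its fourth tensor power, every tensor
product of total degree at most $3$ has a factor of degree~$0$. This proves the
assertion for the complex induced from~$D^4$. The same argument works for $(BV)^{16}$.
It remains to apply Lemma~\ref{lemma:skeleta}(iv) to the Mayer--Vietoris sequence.
\end{proof}

Let $C^L$ be the cone of the map $Re_L\to C(E)$ that induces the augmentation on~$H_0$.

\begin{corollary}
\label{corollary:CL}
The complex $C^L$ has a $3$-skeleton with cells $P(s_i)$, where $s_i\le N_3q^{-j}$.
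\end{corollary}

\begin{proof}
By Lemmas~\ref{lemma:C(E)} and~\ref{lemma:skeleta}(iv), it has a $3$-skeleton whose
cells are summands of $(Re_L)^{\oplus(N_2+1)}$. Also $\Lambda\otimes_RC^L\simeq0$,
because $E$ is acyclic. Suppose that a skeleton $K_{i-1}$ of the required form is
constructed, where $0\le i\le3$, and put $H=H_i(C^L/K_{i-1})$. Then $H=IH$, since
$\Lambda\otimes_R(C^L/K_{i-1})\simeq0$. So by Lemma~\ref{lemma:skeleta}(ii) the module
$H$ is a quotient of
\[
(Ie_L)^{\oplus4(N_2+1)}\oplus P(s_0+\dots+s_{i-1}).
\]
Lemma~\ref{lemma:generation} now provides the next cell.
\end{proof}

Fix an integer $d\ge2$, and put $G=(\QQ/\ZZ)^d$. Fix an embedding of the countable
locally finite group
\begin{equation}
\label{eq:wreath}
\Big(\bigoplus_{\mathbb N}(\ZZ/6)[G]\Big)\rtimes G
\end{equation}
into~$V_{11}$. From now on we take
\[
r_k=2^kk!,\qquad m_k=(2k)^d,\qquad \rho_k=r_k^d .
\]
Put $Z_k=r_k^{-1}\ZZ^d$, $G_k=Z_k/Z_0\subset G$, and $T_k=\RR^d/Z_k$. The homomorphism
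$\QQ^d\to G\subset V_{11}$ gives maps $T_k\to B\QQ^d\to E$ compatible with the coverings
$T_k\to T_{k+1}$. We regard $T_k$ as a subspace of $E\times T_k$ via the graph of this
map. Thus the pair $(E\times T_k,T_k)$ is a covering of $(E\times T_{k+1},T_{k+1})$. For
an $R$-module~$K$, we denote the induced $R[Z_k]$-module by~$K[Z_k]$.

\begin{proposition}
\label{proposition:small}
Let $C^{(k)}$ be the chain complex of the pair $(E\times T_k,T_k)$ with coefficients in
$R[Z_k]=\Lambda[\Gamma\times Z_k]$. It has a $3$-skeleton with cells $P(s_i)[Z_k]$,
where $s_i\le2^{d+1}/\rho_k$.
\end{proposition}

\begin{proof}
The complex $C^{(k)}$ is obtained by restriction along $Z_k\to V_{11}$ from the chain
complex of $(E\times BV_{11},BV_{11})$. The latter is the cone of a map $R\to C(E)$,
where $V_{11}$ acts on $R$ by right translations and on $C(E)$ trivially.

Take a subgroup $L=\FF_q[G_k]^{\oplus 2t}$ of~\eqref{eq:wreath}, and write $|L|=q^{2j}$.
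The group $G_k$ permutes the basic idempotents of~$L$. Let $e'$ be the sum of those with
trivial stabilizer, and let $e''$ be the sum of the others. The idempotents $e_L$, $e'$,
$e''$ are central in $\Lambda[L\rtimes G_k]$, so over $R[Z_k]$ we have
\[
C^{(k)}\simeq Re'[1]\oplus K,\qquad K=C^L\oplus Re''[1].
\]

Choosing one idempotent in each free orbit, we see that
$Re'\cong P(s)\otimes\ZZ[Z_k/Z_0]$ with $s\le1/\rho_k$. The Koszul complex of $Z_0$
resolves this module by the modules $P\big(\binom dis\big)[Z_k]$.

A non-trivial element of $G_k$ permutes a basis of the dual space $L^*$ without fixed
points. So it has at most two eigenspaces over~$\FF_q$, each of dimension at most~$j$.
Hence $Re''\cong P(s)$ with $s\le2\rho_kq^{-j}$. By Corollary~\ref{corollary:CL}, for
large $t$ the complex $K$ has a $3$-skeleton over $R$ with cells $P(s_i)$,
$s_i\le1/\rho_k$. Tensoring $K$ with the Koszul resolution of the trivial $Z_k$-module,
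we get a finite filtration of $K$ over~$R[Z_k]$. Its $i$-th quotient is a sum of
$\binom di$ copies of $K[Z_k]$ shifted by~$i$. The assertion now follows from
Lemma~\ref{lemma:skeleta}(iv).
\end{proof}

\section{Towers of modules}
\label{section:towers}

Here we combine the results of the two previous sections. Let $T\to B$ be a map of
spaces, with $B$ connected. For a factorization $T\to Y\to B$, let $F_T$ and $F_Y$ be
the homotopy fibers over~$B$, and put
\[
\bC(Y)=\Sigma^\infty_+F_Y\big/\Sigma^\infty_+F_T .
\]
This is a module over $\Sph[\Omega B]$. Attaching a $j$-cell to $Y$ attaches a free cell
of degree $j$ to~$\bC(Y)$. Let $\bI_k$ be the $\bR[Z_k]$-module $\bC(B)$ for the pair
$(B,T)=(E\times T_k,T_k)$. The restriction of $\bI_{k+1}$ to $\bR[Z_k]$ is~$\bI_k$.

\begin{proposition}
\label{proposition:tower}
There exist perfect $\bR[Z_k]$-modules $X_k$, $k\ge0$, of dimension at most~$5$, and
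maps $X_k\to\bI_k$ with $4$-connective cofibers, such that the restriction of $X_{k+1}$
to $\bR[Z_k]$ is equivalent to $X_k$ over~$\bI_k$.
\end{proposition}

\begin{proof}
Let $x$ and $y_k$ be as in Proposition~\ref{proposition:integral}, and put
$N=27\cdot2^{d+1}$. By Proposition~\ref{proposition:small} and
Lemma~\ref{lemma:skeleta}(iii), for $q=2,3$ the module $\bI_k[1/q]$ has a $3$-skeleton
$K_{k,q}$ whose cells are induced from projective summands of $y_k^{\oplus N}[1/q]$.

Let $\bB$ be the connective cover of $\End_\bR(x)^{\mathrm{op}}$. Consider the functors
\[
\Psi=\big(\tau_{\ge0}\Hom_\bR(x,\bR)\big)\otimes_\bR-,\qquad \Phi=x\otimes_\bB-
\]
between $\bR$-modules and $\bB$-modules, and the evaluation map
$\Phi\Psi\to\mathrm{id}$. Both functors preserve colimits and connectivity. They extend
to modules with an action of~$Z_k$, and they commute with induction and restriction.
Put $b_k=\tau_{\ge0}\Hom_\bR(x,y_k)$. This is a finitely generated projective
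$\bB$-module, and
\[
\Phi b_k\simeq y_k,\qquad b_k\simeq b_{k+1}^{\oplus m_{k+1}} .
\]

If $P$ is a projective summand of $y_k^{\oplus N}[1/q]$, then
$\Psi P=\tau_{\ge0}\Hom_\bR(x,P)$ is the corresponding summand of
$b_k^{\oplus N}[1/q]$, and $\Phi\Psi P\to P$ is an equivalence. This has two
consequences. First, $\Phi\Psi K_{k,q}\simeq K_{k,q}$. So the cofiber of
$\Phi\Psi\bI_k\to\bI_k$ is $4$-connective after inverting~$2$ and after inverting~$3$,
and hence it is $4$-connective. Second, $\Psi K_{k,q}$ is a $3$-skeleton of
$\Psi\bI_k[1/q]$ whose cells are summands of $b_k[Z_k]^{\oplus N}[1/q]$.

Define integers $a_i=2(4N+a_0+\dots+a_{i-1})$ for $0\le i\le3$. They do not depend
on~$k$. We claim that $\Psi\bI_k$ has a $3$-skeleton $J_k$ with cells
$b_k[Z_k]^{\oplus a_i}$. Suppose that an $(i-1)$-skeleton $J$ of this form is
constructed, and put $H=\pi_i(\Psi\bI_k/J)$. By Lemma~\ref{lemma:skeleta}(ii), the module
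$H[1/q]$ is a quotient of $b_k[Z_k]^{\oplus a_i/2}[1/q]$. Clearing denominators, we get a
map $b_k[Z_k]^{\oplus a_i/2}\to H$ whose cokernel is $q$-primary torsion. The sum of
these maps for $q=2$ and $q=3$ is surjective, which proves the claim.

The index of $Z_k$ in $Z_{k+1}$ is~$m_{k+1}$. So the restriction of $b_{k+1}[Z_{k+1}]$
to $\bB[Z_k]$ is~$b_k[Z_k]$. Hence $J_k$ and the restriction of $J_{k+1}$ are
$3$-skeleta of $\Psi\bI_k$ with the same cells. Put $a=a_0+\dots+a_3$ and
\[
J'_k=J_k\oplus\big(b_k[Z_k]^{\oplus a}\big)[3],
\]
where the second summand maps to $\Psi\bI_k$ by zero. By Lemma~\ref{lemma:skeleta}(i),
the restriction of $J'_{k+1}$ is equivalent to $J'_k$ over~$\Psi\bI_k$.

Let $X_k=\Phi J'_k$, with the composite map $X_k\to\Phi\Psi\bI_k\to\bI_k$. Both arrows
have $4$-connective cofibers. The module $X_k$ is built from finitely many copies of
$y_k[Z_k]$ shifted by at most~$3$. So it is perfect of dimension at most~$5$.
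\end{proof}

\section{Geometric realization}
\label{section:realization}

This section contains two stable range arguments. Both are of a standard kind; we give
the proofs because we need relative versions with explicit bounds. In the first one we
use the notation of Section~\ref{section:towers}, where $T$ is a finite connected
complex and $B$ has finite type. By a \emph{model} we mean a relative CW complex $(Y,T)$
of dimension at most~$5$ with a $3$-connected map $Y\to B$ under~$T$.

\begin{lemma}
\label{lemma:realization}
Let $X$ be a perfect $\Sph[\Omega B]$-module of dimension at most~$5$, and let
$X\to\bC(B)$ be a map with $4$-connective cofiber. Then there is a model $Y$ with
$\bC(Y)\simeq X$ over $\bC(B)$. It is unique up to homotopy equivalence under $T$ and
over~$B$. Moreover, $Y\times S^1$ is homotopy equivalent under $T\times S^1$ to a finite
relative complex of dimension at most~$6$.
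\end{lemma}

\begin{proof}
For any model $Y$ the fiber $F_Y$ is $2$-connected, and
$\bC(B)/\bC(Y)\simeq\Sigma^\infty\Sigma F_Y$. By the Freudenthal theorem, the map
$F_Y\to\Omega^\infty\Sigma^\infty F_Y$ is $5$-connected. In particular,
\begin{equation}
\label{eq:Freudenthal}
\pi_j(B,Y)\cong\pi_j\big(\bC(B)/\bC(Y)\big)\quad\text{for } 3\le j\le5 .
\end{equation}

Start with a finite model $Y$ of relative dimension at most~$3$, and lift
$\bC(Y)\to\bC(B)$ to~$X$. The module $X/\bC(Y)$ is $3$-connective. An element of
$\pi_j(X/\bC(Y))$, $j\le5$, gives by~\eqref{eq:Freudenthal} an element of $\pi_j(B,Y)$.
Attach the corresponding cell to~$Y$. Since $X$ is the pullback of $X/\bC(Y)$ along
$\bC(B)\to\bC(B)/\bC(Y)$, the lift extends over the new cell and kills the given
element. Attaching $3$-cells and $4$-cells in this way, we make $X/\bC(Y)$
$5$-connective. It has dimension at most~$5$, so it is a shifted projective module.
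Adding infinitely many trivial $4$-cells, we make this projective module free by the
Eilenberg swindle. Then we attach $5$-cells along a basis. This proves existence.

Let $Y$ and $Y'$ be models. Maps $Y\to Y'$ under $T$ and over $B$ are sections, fixed
on~$T$, of a fibration over $Y$ with fiber~$F_{Y'}$. Maps $\bC(Y)\to\bC(Y')$ over
$\bC(B)$ have the same description, with $F_{Y'}$ replaced by the fiber of
$\Omega^\infty\Sigma^\infty_+F_{Y'}\to\Omega^\infty\Sph$ over~$1$. This fiber is
equivalent to $\Omega^\infty\Sigma^\infty F_{Y'}$. So by obstruction theory every map of
the second kind comes from a map of the first kind. If it is an equivalence of modules,
then the map of spaces is a homology equivalence on simply connected fibers, and hence
an equivalence. This proves uniqueness.

Since $X$ is perfect, the equivalence $X\to\bC(Y)$ factors through $\bC(Y')$ for some
finite model $Y'\subset Y$. By the previous paragraph, the inclusion $i\colon Y'\to Y$
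has a right homotopy inverse $f$ under~$T$. The mapping tori of $i\circ f$ and $f\circ i$
are homotopy equivalent under $T\times S^1$ (cf.~\cite{Mather}). The first one is
equivalent to $Y\times S^1$, and the second one is finite of relative dimension at
most~$6$.
\end{proof}

Let $T$ be a torus of dimension $m\ge12$ with an invariant framing. Let $(K,T)$ be a
finite connected relative complex of dimension at most~$6$. A \emph{thickening} of $K$
is a manifold $U$ obtained from $T\times[0,1]$ by attaching handles of index at most~$6$
on the side $T\times\{1\}$, together with an extension of the stable framing and a
homotopy equivalence $U\to K$ under~$T=T\times\{0\}$. Put
$\partial_+U=\partial U\setminus T$. The dual handles have index at least~$7$. So the
pair $(U,\partial_+U)$ is $6$-connected, and $\pi_1(\partial_+U)=\pi_1(K)$.

\begin{lemma}[{cf.~\cite{Wall}}]
\label{lemma:thickening}
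Thickenings exist. For two thickenings $U$ and $U'$ of~$K$, there is a diffeomorphism
$\partial_+U'\times S^1\to\partial_+U\times S^1$ inducing the identity on
$\pi_1(K)\times\ZZ$.
\end{lemma}

\begin{proof}
Let $j\le6$. Then $m+1-j\ge j+1$, so the map
$\pi_i(\mathrm O(m+1-j))\to\pi_i(\mathrm O)$ is bijective for $i<j$ and surjective for
$i=j$.

We construct $U$ one cell at a time. The attaching map of a $j$-cell can be moved into
the upper boundary, and then embedded by general position. Its normal bundle is stably
trivial, and so it has a framing for which the stable framing extends over the handle.

Now let $\varphi\colon U'\to U$ be the homotopy equivalence under $T$ determined by~$K$.
We deform it, one handle at a time, to an embedding that respects the stable framings up
to homotopy. We start with collars of~$T$. Suppose that a part $U''$ of $U'$ is
embedded, and let $C$ be the closure of its complement in~$U$. The pair $(U,C)$ is
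$6$-connected, since $(U'',\partial_+U'')$ is. So the core of the next handle, of
index~$j$, can be moved into $C$ relative to its boundary. It can be embedded there
because $2j<m+1$. The stable framings agree on the attaching sphere, and hence its
normal framing extends over the core. By surjectivity on~$\pi_j$, the extension can be
chosen so that the stable framings agree on the whole handle.

At the end, $C$ is a cobordism between $\partial_+U'$ and $\partial_+U$, and all three
have fundamental group $\pi=\pi_1(K)$. By excision,
\[
H_*(C,\partial_+U';\ZZ[\pi])=H_*(U,U';\ZZ[\pi])=0 .
\]
By duality $C$ is an $h$-cobordism. The Whitehead torsion of $C\times S^1$ vanishes by
the product formula, so the $s$-cobordism theorem gives the required diffeomorphism.
\end{proof}

\section{Proof of the main theorem}
\label{section:proof}

It remains to assemble the pieces into an infinite tower of coverings.

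\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\Gamma$ be the group from Section~\ref{section:group}, and put $d=n-2$. Apply
Lemma~\ref{lemma:realization} to the modules $X_k$ of
Proposition~\ref{proposition:tower}. We get models
\[
T_k\to Y_k\to E\times T_k,\qquad \pi_1(Y_k)=\Gamma\times Z_k .
\]
The pullback of $Y_{k+1}$ along the covering $E\times T_k\to E\times T_{k+1}$ is a model
for the restriction of~$X_{k+1}$. By uniqueness, it is equivalent to $Y_k$ under $T_k$
and over $E\times T_k$.

Put $S_k=\RR/r_k^{-1}\ZZ$. The torus $T_k\times S_k$ has dimension $n-1\ge12$. By
Lemmas~\ref{lemma:realization} and~\ref{lemma:thickening}, the pair
$(Y_k\times S_k,T_k\times S_k)$ is equivalent to a finite one that has a
thickening~$U_k$. Put
\[
M_k=\partial_+U_k\times S_k .
\]
This is a closed connected oriented smooth $n$-dimensional manifold with fundamental
group $\Gamma\times r_k^{-1}\ZZ^n$.

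The covering of $U_{k+1}$ corresponding to the subgroup
$\Gamma\times r_k^{-1}\ZZ^{n-1}$ is a thickening of the same pair as~$U_k$. So
Lemma~\ref{lemma:thickening} gives a smooth covering $M_k\to M_{k+1}$ that induces the
natural inclusion of fundamental groups. Put $M=M_0$. The composite covering $M\to M_k$
is regular, with deck group $r_k^{-1}\ZZ^n/\ZZ^n$. These deck groups form an increasing
sequence of groups of diffeomorphisms acting freely on~$M$. Every positive integer
divides some~$r_k$, so their union is $(\QQ/\ZZ)^n$. This proves~(i).

The projection $Y_0\to T_0$ gives a retraction of $U_0$ onto its boundary component
$T_0\times S_0$. Its restriction to the other boundary component $\partial_+U_0$ has
degree~$\pm1$. Multiplying by $S_0$ and choosing the orientation, we obtain a map
$M\to T^n$ of degree one. This proves~(ii).
\end{proof}

\end{document}
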